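\documentclass[11pt]{amsart}
\usepackage{amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\def\CC{\mathbb{C}}
\def\Fp{\mathbb{F}_p}
\def\Qp{\mathbb{Q}_p}
\def\Zp{\mathbb{Z}_p}
\def\ZZ{\mathbb{Z}}
\def\calE{\mathcal{E}}
\def\calF{\mathcal{F}}
\def\calN{\mathcal{N}}
\def\calO{\mathcal{O}}
\def\gotho{\mathfrak{o}}
\def\gM{\mathfrak{M}}
\def\gP{\mathfrak{P}}
\def\gQ{\mathfrak{Q}}
\def\gS{\mathfrak{S}}
\def\bA{\mathbf{A}}
\def\BdR{\mathbf{B}_{\mathrm{dR}}}
\def\wa{\mathrm{wa}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}

\title[Admissible neighborhoods of rigid points]{Admissible neighborhoods of rigid points in Rapoport-Zink period domains}
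\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how closely rigid analytic points of degree $e$ can approach the
boundary of the admissible locus of an isocrystal, up to automorphisms. For
weights in $\{0,1\}$ and an isocrystal of rank $c+d$ and degree $d$ with slopes
in $(0,1)$, the least radius of admissibility has exact order
$e^{-\max\{0,\,1-1/c-1/d\}}$. For arbitrary weights in rank $n$ it is at least a
constant times $e^{1-n}$, and this exponent is attained.
\end{abstract}

\maketitle

\section*{Introduction}

A central task of \emph{$p$-adic Hodge theory} is to produce Galois
representations from linear algebra, and to do so in families. Let $D$ be an
isocrystal of rank $n$ over $K_0 = W(\Fp^{\mathrm{alg}})[p^{-1}]$. Colmez and
Fontaine \cite{CF} showed that every weakly admissible filtration on $D$ over a
finite extension $L$ of $K_0$ comes from a crystalline representation. Rapoport
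and Zink \cite{RZ} predicted that these representations form a local system on an
open part of the flag variety. The main results of Kedlaya's lecture
\cite[Theorems~5.5 and~6.4]{K} describe this open part, the \emph{admissible
locus}: it contains a neighborhood of each weakly admissible rigid analytic
point, and it carries a \emph{universal crystalline local system}. For weights in
$\{0,1\}$, see also Hartl \cite{Hartl} and Faltings \cite{Faltings}. For general
weights the theory is now formulated with lattices over $\BdR^+$ in place of
filtrations \cite{KL,SW}, and we follow that convention.

The admissible locus is usually smaller than the weakly admissible locus, and much
is known about this in qualitative terms. The cases of equality were found by
Hartl \cite{Hartl} for weights in $\{0,1\}$, and by Chen-Fargues-Shen \cite{CFS}
and Chen \cite{Chen} for minuscule cocharacters of reductive groups. Gleason and
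Louren\c{c}o \cite{GL} proved that the admissible locus is connected. In the basic
minuscule case, Mieda \cite{Mieda} proved that $J = \Aut(D)$ acts cocompactly on it
only in the cases of equality; compare \cite{Shram} for the weakly admissible
locus. These results do not say how large the admissible neighborhood of a rigid
analytic point is.

That is the question treated here. For a weakly admissible filtration $x$ over
$L$, let $\rho(x)$ be the largest radius of an admissible ball centered at a
$J$-translate of $x$ (Definition~\ref{D:radius}). Suppose first that the weights
lie in $\{0,1\}$, and that the part of $D$ with slopes strictly between $0$ and $1$
has rank $c+d$ and degree $d$. We prove that for \emph{every} finite extension $L$,
\[
\min_{x \in \calF^{\wa}(L)} \rho(x) \asymp [L:K_0]^{-\kappa},
\qquad \kappa = \max\left\{0,\ 1 - \frac1c - \frac1d\right\},
\]
with constants independent of $L$ (Theorems~\ref{T:main} and~\ref{T:sharp}). After
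the balls are shrunk by a further factor $p^{-s}$, the universal crystalline local
system on them has, over $\CC_p$, a lattice which is constant modulo $p^s$. The
exceptional cases in Hartl's list are those with $\kappa=0$.

For arbitrary weights $h_1 \leq \cdots \leq h_n$, with $h_1$ and $h_n$ occurring
$m_-$ and $m_+$ times, we prove that
\[
\rho(x) \gg [L:K_0]^{-\kappa}, \qquad
\kappa = \min\left\{n-1,\ \max\left\{0,\ h_n - h_1 - \frac{1}{m_-} - \frac{1}{m_+}\right\}\right\}.
\]
Thus the exponent is bounded independently of the weights. The bound $n-1$ is
attained in every rank (Theorem~\ref{T:sharp2}).

The lower bounds come from estimates for the matrix of crystalline periods.
Dwork's trick, as used by Berthelot and Ogus \cite{BO}, loses a factor
$p^{h_n-h_1}$ at each of about $\log_p [L:K_0]$ steps, and so leads to the exponent
$h_n-h_1$. To do better, we choose a Kisin module \cite{Kisin} which is semistable
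in the sense of Fargues \cite{Fargues} and Levin-Wang-Erickson \cite{LWE}. We show
that such a module is close to a Frobenius module in characteristic $p$ whose Newton
polygon does not touch the Hodge polygon, and that its connection is bounded.
Estimates of Katz \cite{Katz} and of Dwork and Robba \cite{DR} then apply. For
optimality we deform $D$ over $\Fp^{\mathrm{alg}}\llbracket u \rrbracket$ to the
lowest such polygon. The reverse slope filtration of de Jong \cite{dJ} yields an
inadmissible point, and truncating the infinite product which defines it yields a
rigid analytic point nearby.

\section{Lattices and period matrices}

We first recall admissibility in terms of the Fargues-Fontaine curve; see
\cite{FF,KL,SW} for details.

Put $k = \Fp^{\mathrm{alg}}$ and $W = W(k)$, and let $\CC_p$ be a completed
algebraic closure of $K_0$, with $|p| = p^{-1}$. Fix $D$, a basis of $D$, and a
multiset of integers $H = \{h_1 \leq \cdots \leq h_n\}$. Put
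$s_r = h_1 + \cdots + h_r$ and $S = s_n$. Let $\calF$ be the variety of filtrations
on $D$ with jumps $H$, and assume that the weakly admissible locus $\calF^{\wa}$ is
nonempty. The letter $L$ denotes a finite (hence totally ramified) extension of
$K_0$ in $\CC_p$, and $e$ denotes its degree. The norm of a vector or matrix is the
largest norm of an entry. Constants implied by $\ll$ depend only on $p$, $D$, its
basis, and $H$.

\begin{defn}
Let $C$ be a complete algebraically closed extension of $\CC_p$. Let $v$ be the
valuation on its tilt $C^\flat$ with $v(p^\flat) = 1$. Put
$\bA = W(\gotho_{C^\flat})$, and let $\xi$ generate the kernel of
$\theta: \bA \to \gotho_C$. For $r>0$, the formula
\[
\Big\| \sum_i p^i [x_i] \Big\|_r = \max_i p^{-i - r v(x_i)}
\]
defines a multiplicative norm on $\bA[p^{-1}, [p^\flat]^{-1}]$. Put $r_0 = 2/3$ and
$r_1 = pr_0$, so that $p^{-1} < r_0 < 1 < r_1 < p$. Let $B_0$, $B_1$, $B$ be the
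completions for $\|\cdot\|_{r_0}$, for $\|\cdot\|_{r_1}$, and for their maximum
$\|\cdot\|$. Frobenius induces an isometry $\phi: B_1 \to B_0$.

The $\xi$-adic completion of $B$ is $\BdR^+$, and Fontaine's period $t$ generates
$\xi B$. For $i \neq 0$, the element $\phi^i(\xi)$ is a unit of $B$. Since $\xi$ is a
unit in $B_0$ and $B_1$, the norm $\|\cdot\|$ extends to $B[\xi^{-1}]$.
\end{defn}

\begin{defn}
The Fargues-Fontaine curve is obtained from the annulus with coordinate ring $B$
by gluing its ends via $\phi$. For a $\BdR^+$-lattice $\Xi$ in $D \otimes \BdR$, the
$B$-module $\Xi \cap (D \otimes B[\xi^{-1}])$ and the Frobenius of $D$ define a
vector bundle $\calE(\Xi)$ on the curve. Its global sections form the $\Qp$-space
$V(\Xi)$ of $\phi$-invariant elements of this module. We call $\Xi$
\emph{admissible} if $\calE(\Xi)$ is trivial. Equivalently, $\Xi$ has a \emph{period
matrix}: a matrix $P \in \GL_n(B[\xi^{-1}])$ whose columns, read in the basis of
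$D$, are $\phi$-invariant and generate $\Xi$. For an invertible matrix $P$, put
\[
\cond(P) = \|P\| \cdot \|P^{-1}\|.
\]

To $x \in \calF(L)$ we attach the lattice
$\Xi_x = \sum_i \Fil^i_x \otimes_L \xi^{-i} \BdR^+$. If the weights lie in $\{0,1\}$,
we identify a point $y \in \calF(C)$ with the subspace $\Fil^1_y$, and put
$\Xi_y = \{\xi^{-1} w : w \in D \otimes \BdR^+,\ \theta(w) \in y\}$. The points $y$
with $\Xi_y$ admissible make up the admissible locus, and the $V(\Xi_y)$ are the
fibres of the universal crystalline local system.
\end{defn}

\begin{defn} \label{D:radius}
For an integer $N \geq 1$, the \emph{ball of radius $p^{-N}$} about $\Xi_x$ consists
of the lattices $g\Xi_x$ with $g \in 1 + p^N M_n(\bA)$, for all $C$. It is
\emph{admissible} if all of its members are. For $x \in \calF^{\wa}(L)$, let
$\rho(x)$ be the largest radius of an admissible ball about $\Xi_{jx}$ for some
$j \in J$. A change of the basis of $D$ alters $\rho$ by a bounded factor.

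For weights in $\{0,1\}$, these are the usual closed balls in the Grassmannian, for
the metric $\dist(x,y) = \inf\{\|g-1\| : g \in \GL_n(\gotho_C),\ gx = y\}$.
\end{defn}

The next lemma is a quantitative form of the approximation argument of
\cite[Lemma~6.1.1]{Krev}.

\begin{lemma} \label{L:perturb}
Let $P$ be a period matrix for $\Xi$. Let $N,s \geq 1$ be integers with
$p^{-N}\cond(P) \leq p^{-s}$. For any $g \in 1 + p^N M_n(\bA)$, the lattice $g\Xi$ has
a period matrix $P'$ with $\|P^{-1}P' - 1\| \leq p^{-s}$.
\end{lemma}
\begin{proof}
We claim that each $f \in B_0$ equals $w - \phi(w)$ for some $w \in B$ with
$\|w\| \leq \|f\|_{r_0}$. By successive approximation, it suffices to achieve this
for $f = [x]$ up to an error of norm at most $p^{-1}\|f\|_{r_0}$. Choose a root of
$y - y^p = x$ with $v(y) = \max\{v(x), v(x)/p\}$. Then $\|[y]\| \leq \|[x]\|_{r_0}$, and
$[y] - [y^p] - [x] = \sum_{i \geq 1} p^i [z_i]$ with $v(z_i) \geq v(x)$. This proves the
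claim.

Put $G = P^{-1}gP$ and $Z = G^{-1}\phi(G) \in \GL_n(B_0)$. Both are within $p^{-s}$ of
the identity. The columns of $gP = PG$ generate $g\Xi$, and $\phi$ acts on them via
$Z$. Starting from $U_0 = 1$, use the claim to choose $U_{i+1} \in M_n(B)$ with
\[
U_{i+1} - \phi(U_{i+1}) = (Z-1)\phi(U_i), \qquad \|U_{i+1}\| \leq p^{-s}\|U_i\|.
\]
Then $U = \sum_i U_i$ satisfies $Z\phi(U) = U$, so we may take $P' = PGU$.
\end{proof}

\section{Semistable Kisin modules}

In this section and the next, take $C = \CC_p$ and assume that $h_1 \geq 1$. Fix a
point $x \in \calF^{\wa}(L)$ which is \emph{irreducible}, meaning that
$t_H(D') < t_N(D')$ for every nonzero proper subisocrystal $D'$. Here $t_N$ is the
degree and $t_H$ is the sum of the induced weights. If all weights are equal, then
$D$ is a sum of isocrystals of rank $1$ with that slope, so $n=1$.

\begin{defn}
Choose a uniformizer $\pi$ of $L$, and let $E(u)$ be its minimal polynomial, scaled
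so that $E(0) = p$. Put $\gS = W\llbracket u \rrbracket$, and let $\calO$ be the ring
of analytic functions on the open unit disc over $K_0$. Put
\[
\phi(u) = u^p, \qquad \partial = u \frac{d}{du}, \qquad
\lambda = \prod_{i \geq 0} \frac{\phi^i(E)}{p}.
\]
Map $\gS$ to $\bA$ and $\calO$ to $B$ by $u \mapsto [\pi^\flat]$. Then $E$ generates
$\ker \theta$, and $v(u) = 1/e$ on $\gS/p$.

For a square matrix $A$, put $A^{(m)} = A\phi(A)\cdots\phi^{m-1}(A)$. If
$A \in M_n(\gS)$ and $\det A \in E^S\gS^\times$, put $A_0 = A(0)$ and
\begin{equation} \label{eq:X}
X = \lim_{m \to \infty} A^{(m)} (A_0^{(m)})^{-1} \in M_n(\calO).
\end{equation}
This is the unique solution of $A\phi(X) = XA_0$ with $X(0) = 1$, and $\det X$ is
$\lambda^S$ times a unit.
\end{defn}

\begin{theorem}[Kisin] \label{T:Kisin}
There exist such a matrix $A$ and a basis of $D$ on which $\phi$ acts via $A_0$, such
that in this basis $\Xi_x = X^{-1}(\BdR^+)^n$, and such that
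$\calN = \lambda\,\partial(X)X^{-1}$ has entries in $\calO$.
\end{theorem}
\begin{proof}
See \cite[\S\S 1.2--1.3]{Kisin}. The module $\mathcal{M}(D)$ constructed there is
$X^{-1}\calO^n$, and the last assertion is its stability under $N_\nabla$.
\end{proof}

Let $\gM$ be $\gS^n$ with Frobenius $A\phi$. We are free to replace $\gM$ by any free
$\phi$-stable submodule containing $p\gM$. Since $X = A\phi(X)A_0^{-1}$ and
$\phi(X) \in \GL_n(B)$, the elementary divisors of $A$ over $\BdR^+$ are the
$\xi^{h_i}$. Hence $\wedge^r A$ is divisible by $E^{s_r}$ over $\gS$.

\begin{lemma} \label{L:Y}
There exists $Y \in M_n(\bA)$, invertible over both $W(C^\flat)$ and $B$, with
$\phi(Y) = YA$ and $\|Y^{\pm 1}\| \ll 1$. In the basis of Theorem~\ref{T:Kisin},
$X^{-1}Y^{-1}$ is a period matrix for $\Xi_x$.
\end{lemma}
\begin{proof}
Lang's theorem gives a solution $Y \in \GL_n(W(C^\flat))$. If $Y = Y' + p^iZ$ with $Y'$
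over $\bA$ and $Z$ over $W(C^\flat)$, then $\phi(Z) - ZA$ has entries in $\bA$.
Considering an entry of $Z \bmod p$ of least valuation, we see that $Z \bmod p$ is
integral. By induction on $i$, $Y \in M_n(\bA)$.

The determinant $y$ of $Y$ satisfies $\phi(y) = y \det A$, so
$v(y \bmod p) = S/(p-1)$ and $\|y\|_r \geq p^{-rS/(p-1)}$. Moreover
$y = \phi^{-m}(y)\prod_{i=1}^m \phi^{-i}(\det A)$. For $m$ large, the initial
Teichm\"uller term of $\phi^{-m}(y)$ dominates the others, so every factor is a unit
of $B$. This proves the first assertion, and the second follows from the equations
for $X$ and $Y$.
\end{proof}

\begin{defn}
Consider finite free $k\llbracket u \rrbracket$-modules with a semilinear map $\phi$
of nonzero determinant. The \emph{degree} of such a module is $v(\det \phi)$, and its
\emph{slope} is the degree divided by the rank. The module is \emph{semistable} if no
nonzero $\phi$-stable submodule has smaller slope. A proper $\phi$-stable submodule of
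full rank has larger degree, so the Harder-Narasimhan formalism applies
\cite[\S 2]{LWE}. In particular, there is a unique largest submodule of least slope.
It is saturated, and all nonzero submodules of the quotient have larger slope.

The same definitions apply over $\gotho_{C^\flat}$, and base extension to that ring
preserves semistability. Indeed, the $\phi$-stable subspaces over $C^\flat$ are spanned
by $\phi$-invariant vectors, so they are defined over the separable closure of
$k((u))$. The largest one of least slope then descends by uniqueness.
\end{defn}

The following is Langton's argument \cite{Langton}; for closely related results see
\cite{Fargues,LWE}.

\begin{lemma} \label{L:Langton}
We can choose $\gM$ so that $\gM/p$ is semistable.
\end{lemma}
\begin{proof}
Suppose not. Starting with $\gM_0 = \gM$, let $\gP_i$ be the largest submodule of
least slope in $\gM_i/p$, let $\gQ_i \neq 0$ be the quotient, and put
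$\gM_{i+1} = \ker(\gM_i \to \gQ_i)$. This module is free, and there is an exact sequence
\[
0 \to \gQ_i \xrightarrow{\ p\ } \gM_{i+1}/p \to \gP_i \to 0.
\]
So the slope of $\gP_{i+1}$ is at least that of $\gP_i$, and equality forces
$\gP_{i+1} \to \gP_i$ to be injective. The slopes lie in $(n!\,e)^{-1}\ZZ$ and are at
most $S/n$. After discarding finitely many terms, we may thus assume that slopes and
ranks are constant. Then each $\gP_{i+1} \to \gP_i$ is bijective, and hence so is each
$p: \gQ_i \to \gQ_{i+1}$.

It follows that a lift of a basis of $\gQ_0$ is a basis of $\gM_0/\gM_i$ over $\gS/p^i$
for all $i$. So $\varprojlim \gM_0/\gM_i$ is a free quotient of $\gM_0$, whose kernel is
a nonzero proper $\phi$-stable direct summand. In an adapted basis, $A$ is block
triangular, and so is $X$ by \eqref{eq:X}. The first block $A'$ of $A$ defines a
subisocrystal $D'$. If $\det A' \in E^a\gS^\times$, then $t_H(D') = a = t_N(D')$,
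contrary to irreducibility.
\end{proof}

From now on, assume that $\gM/p$ is semistable. We deduce a strict form of the
divisibility of $\wedge^r A$, uniformly in $e$.

\begin{lemma} \label{L:nilpotent}
There is an integer $m_0 \geq 1$, depending only on $p$ and $H$, such that for
$0<r<n$ the entries of $\wedge^r A^{(m_0)}$ lie in the ideal $(p^{m_0s_r+1}, u^e)$ of
$\gS$.
\end{lemma}
\begin{proof}
We may assume that $n \geq 2$, so that $h_1 < h_n$. Write $\gotho = \gotho_{C^\flat}$, let
$\varpi^a$ denote an element of valuation $a$, and use bars for reduction modulo $p$.
The matrix $\overline{Y}$ identifies $\gM \otimes \gotho$ with a lattice
$\gP \subseteq \gotho^n$, on which $\phi$ acts coordinatewise. Choose a basis $b_i$ of
$\gotho^n$ with $\gP = \bigoplus \varpi^{\delta_i}\gotho b_i$ and
$0 \leq \delta_1 \leq \cdots \leq \delta_n$. Put
\[
f_r = \delta_1 + \cdots + \delta_r - \frac{s_r}{p-1}, \qquad
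\gamma_r = \delta_{r+1} - \delta_r.
\]
Taking exterior powers in $\phi(\overline{Y}) = \overline{Y}\,\overline{A}$ gives
$f_r \geq 0$ and $f_0 = f_n = 0$. In particular $\sum_i \delta_i \leq S$. We claim that
\begin{equation} \label{eq:gap}
\gamma_r \leq 2np^2S f_r \qquad (0<r<n).
\end{equation}

Drop the subscript $r$ from $f$ and $\gamma$. We may assume that $\gamma > 2(p-1)f$.
The lattice $\Lambda = \varpi^{-s_r/(p-1)}\wedge^r\gP$ is stable under $\phi$. Let $w$ be
$b_1 \wedge \cdots \wedge b_r$, scaled by a unit so that one of its coordinates is $1$.
Then
\[
\varpi^f\gotho w + \varpi^S\wedge^r\gotho^n \subseteq \Lambda \subseteq
\varpi^f\gotho w + \varpi^{f+\gamma}\wedge^r\gotho^n.
\]
Since $\varpi^{pf}\phi(w) \in \Lambda$, the vector $\phi(w)$ is a multiple of $w$ modulo
$\varpi^{\gamma/2}$. The coordinate equal to $1$ then shows that
$v(\phi(w) - w) \geq \gamma/2$. So $\phi^m(w)$ converges to a nonzero decomposable vector
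$w_\infty \in \wedge^r\Fp^n$, and $v(\phi^m(w) - w_\infty) \geq p^m\gamma/2$.

Take $m$ least with $p^m\gamma/2 \geq S$; as $\gamma \leq S$, we have
$p^m \leq 2pS/\gamma$. Both $\phi^m(w) - w_\infty$ and $\varpi^{p^mf}\phi^m(w)$ lie in
$\Lambda$, hence so does $\varpi^{p^mf}w_\infty$. The saturated submodule of $\gP$ defined
by $w_\infty$ therefore has degree at most $s_r + (p-1)p^mf$. By semistability this
degree is at least $rS/n$, and $rS/n \geq s_r + 1/n$ because $h_1<h_n$. This proves
\eqref{eq:gap}.

Put $\beta = 2 + 2np^2S$. For $0<r<n$, we now have
\[
f_{r-1} + f_{r+1} + \frac{h_{r+1}-h_r}{p-1} = 2f_r + \gamma_r \leq \beta f_r.
\]
Starting from an index with $h_{r+1} > h_r$ and moving outwards, we find that
$f_r \geq \beta^{-n}/(p-1)$ for all $0<r<n$.

Finally, put $\Psi = E^{-s_r}\wedge^r A$. Since
$\overline{A}^{(m)} = \overline{Y}^{-1}\phi^m(\overline{Y})$, the entries of
$\overline{\Psi}^{(m)}$ have valuation at least $p^mf_r - S$. Choose $m_0$ with
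$p^{m_0}\beta^{-n}/(p-1) \geq S+1$. Then $\Psi^{(m_0)}$ has entries in $(p,u^e)$. Each
$\phi^i(E)$ also lies in this ideal, and the result follows.
\end{proof}

\section{Growth of horizontal sections}

We now look for a basis of $D$ in which $\phi(X)$ is well conditioned. Call
$U \in \GL_n(K_0)$ \emph{stable} if the lattice $UW^n$ is stable under $A_0\phi$, and put
\[
R_U = \phi(X)A_0^{-1}U \in \GL_n(B).
\]
We give two choices of $U$. The first depends on an elementary observation.

\begin{lemma} \label{L:products}
Let $(G_j)$ and $(G'_j)$ be sequences of square matrices over a ring with a
submultiplicative nonarchimedean norm. Suppose that for all $i \geq 0$, each product
of $i$ consecutive $G'_j$ has norm at most $\beta q^i$. If
$\|G_j - G'_j\| \leq q/\beta$ for all $j$, then the same bound holds for the $G_j$.
\end{lemma}
\begin{proof}
Substitute $G_j = G'_j + (G_j - G'_j)$ and expand. A term containing $a$ differences
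has norm at most $\beta^{a+1}q^{i-a}(q/\beta)^a = \beta q^i$.
\end{proof}

Let $m_-$ and $m_+$ be the multiplicities of $h_1$ and $h_n$ in $H$, and put
\[
\kappa_0(H) = \max\{0,\ (h_n - 1/m_+) - (h_1 + 1/m_-)\}.
\]
This quantity does not increase when $H$ is replaced by a nonempty submultiset.

\begin{lemma} \label{L:first}
There is a stable $U$ with $\cond(R_U) \ll e^{\kappa_0(H)}$.
\end{lemma}
\begin{proof}
Take $m$ least with $p^m \geq 2(S+1)e$. The matrix $U = A_0^{(m)}$ is stable, and
\[
R_U = \phi(A)\cdots\phi^{m-1}(A)\,\phi^m(X).
\]
The successive differences in \eqref{eq:X} are
$A^{(i)}\phi^i(A-A_0)(A_0^{(i+1)})^{-1}$ for $i \geq 0$. After applying $\phi^m$, they
have norm at most $p^{-r_0p^{m+i}/e + (i+1)S} \leq p^{-i-1}$. So
$\|\phi^m(X) - 1\| < 1$, and we may ignore this factor. For $j \geq 1$ we have
$\|\phi^j(A)\| \leq 1$ and $\|\phi^j(A)^{-1}\| \leq p^S$. So we may also ignore a bounded
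number of the other factors, and assume that $e$ is large.

Fix an integer $b > (m_0+n+2)S$. Consider the following conditions on an $n \times n$
matrix $A'$ of Witt vectors of length $b$ over an $\Fp$-algebra: the first $S$
components of $\det A'$ vanish, and for $0<r<n$ the first $m_0s_r+1$ components of each
entry of $\wedge^r A'^{(m_0)}$ vanish. These form a system of polynomial equations over
$\Fp$ which depends only on $p$ and $H$. By Lemma~\ref{L:nilpotent}, $A$ gives a
solution over $k[u]/(u^e)$.

Greenberg's theorem \cite{Greenberg} provides $\epsilon>0$, depending only on the
system, such that for $e$ large every solution modulo $u^e$ agrees modulo
$u^{\lceil \epsilon e\rceil}$ with a solution over $k\llbracket u \rrbracket$. We obtain
$A' \in M_n(\bA)$ satisfying the conditions, such that the first $b$ Witt components of
the entries of $A-A'$ have valuation at least $\epsilon$. Hence
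$\det A' \in p^S\bA^\times$, and for some $j_0 \geq 1$ depending only on $p$ and $H$,
\begin{equation} \label{eq:close}
\|\phi^j(A - A')\| \leq p^{-b}, \qquad
\|\phi^j(A)^{-1} - \phi^j(A')^{-1}\| \leq p^{2S-b} \qquad (j \geq j_0).
\end{equation}

Let $\nu_-$ and $\nu_+$ be the least and greatest slopes of $A'\phi$ over
$W(C^\flat)[p^{-1}]$. For $0<r<n$, the sum of the $r$ smallest slopes exceeds $s_r$, by
the condition on $\wedge^r A'^{(m_0)}$. Suppose that $\nu_- < \nu_+$, and let $r$ be the
multiplicity of $\nu_-$. Then $r\nu_-$ is an integer, so
\[
r\nu_- \geq s_r + 1 \geq rh_1 + \max\{1,\ r - m_- + 1\} \geq r(h_1 + 1/m_-).
\]
Symmetrically, $\nu_+ \leq h_n - 1/m_+$. Thus $\nu_+ - \nu_- \leq \kappa_0(H)$ in all cases.

Katz's basic slope estimate \cite[1.4.3]{Katz} says that on an $F$-crystal of rank $n$
over a perfect field with slopes at least $\nu \geq 0$, the $(i+n-1)$-st power of
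Frobenius is divisible by $p^{\lceil i\nu \rceil}$. Apply it to $A'$ and to the transpose
of $p^SA'^{-1}$. For all $i, j \geq 0$, we get
\[
\|\phi^j(A'^{(i)})\| \leq p^{nS - i\nu_-}, \qquad
\|\phi^j(A'^{(i)})^{-1}\| \leq p^{nS + i\nu_+}.
\]
By \eqref{eq:close} and Lemma~\ref{L:products}, the same bounds hold for $A$ when
$j \geq j_0$. Hence $\cond(R_U) \ll p^{m(\nu_+-\nu_-)} \ll e^{\kappa_0(H)}$.
\end{proof}

For the second choice of $U$, we use semistability to bound the connection.

\begin{lemma} \label{L:connection}
The coefficient of $u^i$ in $\calN$ has norm $\ll 1 + i/e$.
\end{lemma}
\begin{proof}
Differentiating $A\phi(X) = XA_0$ and using $p\lambda = E\phi(\lambda)$ gives
\[
\calN A = \lambda\,\partial(A) + EA\phi(\calN).
\]
For a positive integer $a$, let $|f|_a$ be the largest norm of a coefficient of $f$ in
degree less than $ae$. The factors of $\lambda$ with $p^i \geq a$ are integral modulo
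$u^{ae}$, so $|\lambda|_a \leq pa$. We claim that for $a \geq S$,
\begin{equation} \label{eq:recursion}
|\calN|_a \leq \max\{p(a+S),\ p^{-1}|\calN|_{a+S}\}.
\end{equation}

We may assume that $|\calN|_{a+S} > p(a+S)$. Scale $\calN$ so that $|\cdot|_{a+S}$ becomes
$1$, truncate it in degree $(a+S)e$, and reduce modulo $p$. The result is a matrix $Z$
over $k[u]$ with $Z\overline{A} \equiv \overline{E}\,\overline{A}\phi(Z)$ modulo
$u^{(a+S)e}$. Put $\Phi(Z) = \overline{E}\,\overline{A}\phi(Z)\overline{A}^{-1}$. Then
$v(\Phi(Z)-Z) \geq a$, and $v(\Phi(Z')) \geq v(Z')+1$ whenever $v(Z') \geq S$. So the
iterates $\Phi^i(Z)$ converge to a fixed point $Z_\infty \equiv Z \pmod{u^{ae}}$. This is
a morphism from $(\gM/p, \phi)$ to $(\gM/p, \overline{E}\phi)$. These modules are
semistable of slopes $S/n$ and $S/n+1$, so $Z_\infty = 0$. This proves
\eqref{eq:recursion}.

Since $\calN$ converges on the open unit disc, $p^{-i}|\calN|_{a+iS} \to 0$ as
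$i \to \infty$. Iterating \eqref{eq:recursion} therefore gives
$|\calN|_a \leq \max_{i \geq 1} p^{2-i}(a+iS) \ll a$.
\end{proof}

\begin{lemma} \label{L:second}
There is a stable $U$ with $\cond(R_U) \ll e^{n-1}$.
\end{lemma}
\begin{proof}
Put $Z = \phi(X)$, $\varrho = p^{-3/(5e)}$, and $\varrho_0 = p^{-r_0/e} < \varrho$. On the
disc $|u| \leq \varrho$, the function $\phi(\lambda)$ has absolute value $1$. So $Z$ is
invertible there, and by Lemma~\ref{L:connection} the matrix
$\partial(Z)Z^{-1} = p\phi(\calN)/\phi(\lambda)$ is bounded there by a constant
$\beta \geq 1$. Under these conditions, the theorem of Dwork and Robba (\cite{DR},
\cite[\S IV.3]{DGS}) states that
\[
\sup_{|u| \leq \varrho} \left\| \frac{1}{i!}\frac{d^iZ}{du^i}Z^{-1} \right\|
\leq \beta^{n-1} i^{n-1} \varrho^{-i} \qquad (i \geq 1).
\]
By Taylor's formula, for $a,b \in \CC_p$ with $|a|,|b| \leq \varrho_0$,
\begin{equation} \label{eq:Taylor}
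\|Z(b)Z(a)^{-1}\| \ll \sup_{i \geq 1} i^{n-1}p^{-i/(15e)} \ll e^{n-1}.
\end{equation}

For $y \in \CC_p^n$, let $\|y\|_*$ be the supremum norm of $ZA_0^{-1}y$ on the disc
$|u| \leq \varrho_0$. Let $UW^n$ be its unit ball in $K_0^n$. For $y \in K_0^n$ we have
$ZA_0^{-1} \cdot A_0\phi(y) = \phi(A \cdot ZA_0^{-1}y)$, so $U$ is stable.

The norm $\|\cdot\|_*$ is a maximum of positive multiples of absolute values of linear
forms over $K_0$. Rounding the multiples up to powers of $p$ shows that
$p^{-1}\|y\| \leq \|Uy\|_* \leq \|y\|$ for all $y \in \CC_p^n$. So $R_U$ is bounded by $1$
on the disc $|u| \leq \varrho_0$. By \eqref{eq:Taylor}, at each point $a$ of this disc,
\[
p^{-1}\|y\| \leq \|Uy\|_* \ll e^{n-1}\|R_U(a)y\|.
\]
Thus the supremum norm of $R_U^{-1}$ is $\ll e^{n-1}$. The supremum norm on this disc
dominates the norm induced from $B$, so we are done.
\end{proof}

\section{Admissibility near rigid analytic points}

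We now drop the assumptions on $h_1$ and $x$, and assemble the estimates.

\begin{defn}
If the weights lie in $\{0,1\}$, let $D^\circ$ be the part of $D$ with slopes in $(0,1)$.
Put $d = \deg D^\circ$, $c = \rank D^\circ - d$, and
\[
\kappa = \max\{0,\ 1 - 1/c - 1/d\},
\]
with $\kappa = 0$ if $D^\circ = 0$. For all other $H$, put
$\kappa = \min\{n-1, \kappa_0(H)\}$.
\end{defn}

\begin{theorem} \label{T:period}
For every $L$ and every $x \in \calF^{\wa}(L)$, there exists $j \in J$ such that
$\Xi_{jx}$ has a period matrix $P$ with $\cond(P) \ll e^\kappa$.
\end{theorem}
\begin{proof}
Suppose first that $x$ is irreducible. A Tate twist multiplies period matrices by a
power of $t$, so we may assume that $h_1 \geq 1$. Choose $U$ by Lemma~\ref{L:first} or
Lemma~\ref{L:second}. In the basis of $D$ given by $U$, Lemma~\ref{L:Y} provides the
period matrix $R_U^{-1}A^{-1}Y^{-1}$, and
\[
\cond(R_U^{-1}A^{-1}Y^{-1}) \ll \cond(R_U) \ll e^{\min\{n-1,\,\kappa_0(H)\}}.
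\]
The lattice $M' = UW^n$ satisfies $p^SM' \subseteq \phi(M') \subseteq M'$. Let $M$ be the
span of the fixed basis of $D$. By the finiteness theorem of Rapoport and Zink
\cite{RZ2}, there is a constant $a$ such that every lattice $M'$ with this property has
a $J$-translate between $p^aM$ and $p^{-a}M$. So the same bound holds for some $jx$ in
the fixed basis.

In general, choose a Jordan-H\"older filtration of $(D,x)$ by weakly admissible
subobjects, with quotients $(D_i,x_i)$ of weights $H_i$. There are finitely many
possibilities for the list of pairs $(D_i,H_i)$ up to isomorphism. For each list, fix
bases of the $D_i$ and an isomorphism $D \cong \bigoplus D_i$. Isocrystals over $K_0$ are
semisimple, so after applying an element of $J$ we may assume that this decomposition
splits the filtration.

The exponent obtained above for each $x_i$ is at most $\kappa$. This is clear unless the
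weights lie in $\{0,1\}$. In that case, the part of $D_i$ of slope $0$ and the part of
slopes less than $1$ are both weakly admissible subobjects. So either $D_i$ has rank $1$
or it is isomorphic to a summand of $D^\circ$, and the claim again follows. Translate
each $x_i$ as above, and scale its period matrix by a power of $p$ to have norm in
$[1,p)$. We get a period matrix for $x' = \bigoplus x_i$ with $\cond \ll e^\kappa$.

Now $x = gx'$ for a block unipotent matrix $g$ over $L$. Let $j \in J$ act on the $D_i$ by
powers of $p$; then $jx = (jgj^{-1})x'$. Put $h = h_n - h_1$. The lattice $g\Xi_{x'}$
depends only on $g$ modulo $\xi^h$, and $\BdR^+/\xi^h = \bA[p^{-1}]/\xi^h$. A suitable
choice of $j$ therefore puts $\Xi_{jx}$ in an arbitrarily small ball about $\Xi_{x'}$. By
Lemma~\ref{L:perturb}, it then has a period matrix with the same value of $\cond$.
\end{proof}

\begin{theorem} \label{T:main}
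There is a constant $\eta > 0$ such that for every $L$ and every
$x \in \calF^{\wa}(L)$, some $j \in J$ has the following properties.
\begin{enumerate}
\item[(a)]
Every ball about $\Xi_{jx}$ of radius at most $\eta e^{-\kappa}$ is admissible. In
particular, $\rho(x) \gg e^{-\kappa}$.
\item[(b)]
Suppose that the weights lie in $\{0,1\}$, and let $s \geq 1$. On any ball about $jx$ in
$\calF_{\CC_p}^{\mathrm{an}}$ of radius at most $\eta p^{1-s}e^{-\kappa}$, the universal
crystalline local system contains a $\Zp$-lattice which is constant modulo $p^s$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $j$ and $P$ from Theorem~\ref{T:period}, and choose $\eta$ so that
$\cond(P) \leq (p\eta)^{-1}e^\kappa$. Part (a) follows from Lemma~\ref{L:perturb}.

For (b), let $y$ be a geometric point of the ball, and put
$T_y = \{w \in V(\Xi_y) : \|P^{-1}w\| \leq 1\}$. By Lemma~\ref{L:perturb}, $\Xi_y$ has a
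period matrix $P'$ with $\|P^{-1}P' - 1\| < p^{1-s}$. The columns of any such $P'$ form a
basis of $T_y$, and any two such bases agree modulo $p^s$. Locally for the pro-\'etale
topology, $P'$ extends to a basis of sections of the local system. These have entries in
the relative version of $B[\xi^{-1}]$, so their norms vary continuously with the point
(compare \cite[Theorem~2.4]{K}). The strict inequality thus persists near $y$. Hence the
$T_y$ form a $\Zp$-local system with a trivialization modulo $p^s$.
\end{proof}

\section{Inadmissible points near rigid analytic points}

We now show that the exponents cannot be lowered. We detect inadmissibility by the fact
that a nonzero section of a trivial bundle on the curve cannot vanish at the point
$\xi=0$.

\begin{defn}
Let $F$ be an algebraic closure of $k((u))$, with valuation ring $\gotho_F$. Embed $\gS$ in
$W(\gotho_F)$ by $u \mapsto [u]$, and let $|\cdot|_p$ be the $p$-adic norm on
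$W(F)[p^{-1}]$. For a matrix $\Gamma$ and integers $i \leq j$, put
$\Gamma^{[i,j)} = \phi^{j-1}(\Gamma)\cdots\phi^{i+1}(\Gamma)\phi^i(\Gamma)$.
\end{defn}

\begin{lemma} \label{L:family}
Suppose that the weights lie in $\{0,1\}$, that $D = D^\circ$, and that $\kappa>0$. Let
$\tau_r$ be the sum of the $r$ largest members of the list consisting of $d$ copies of
$1-1/d$ and $c$ copies of $1/c$. There exist $N \geq 1$ and $A \in M_n(\Zp[u])$, with
$\det A = \pm p^d$ and with $A_0 = A(0)$ the matrix of $\phi$ on some basis of $D$, such
that the following holds. For $a \in M_n(W)$, put
\[
\Gamma_a = (1 + p^Nua)A^{-1}, \qquad \Psi_a = p^{d-1}\wedge^d\Gamma_a.
\]
\begin{enumerate}
\item[(a)]
We have $|\wedge^r\Gamma_a^{[i,j)}|_p \ll p^{(j-i)\tau_r}$ for all $a,r,i,j$.
\item[(b)]
There is a vector $w_a \in \wedge^dW(\gotho_F)^n$ satisfying the Pl\"ucker relations and
$\phi(w_a) = \Psi_aw_a$, whose reduction modulo $p$ is nonzero and independent of $a$.
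\end{enumerate}
\end{lemma}
\begin{proof}
We deform a companion matrix, in the manner of \cite{Oort}. Let $\nu(i)$ be the sum of the
$i$ smallest slopes of $D$. Let $A$ be the matrix of $\phi$ on the cyclic module with
relation
\[
\phi^n + \sum_{i=1}^n p^{\lceil \nu(i) \rceil}\phi^{n-i} + pu\,\phi^{n-c} = 0.
\]
The slopes of a cyclic module are those of the Newton polygon of its relation. So at $u=0$
we recover $D$. For $0<i<n$ we have $\lceil \nu(i) \rceil \geq 1 + \max\{0,i-c\}$, since the
slopes of $D$ lie in $(0,1)$. Over $W(F)$ the polygon therefore has vertices $(0,0)$,
$(c,1)$, $(n,d)$, and its slopes are those in the stated list. The Dieudonn\'e-Manin
classification gives (a) for $a=0$. For $N$ large, Lemma~\ref{L:products} gives it for all
$a$.

Since $\tau_d = d-1$, the classification also gives a vector $w_0$ with $|w_0|_p = 1$ and
$\phi(w_0) = \Psi_0w_0$. It shows further that every vector $y$ has a preimage under
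$\phi - \Psi_0$ of norm $\ll |y|_p$. For $N$ large, successive approximation thus yields a
solution of $\phi(w_a) = \Psi_aw_a$ with $w_a \equiv w_0 \pmod p$.

By (a), the sum of the $r$ largest slopes of $\Gamma_a^{-1}\phi$ is at most $\tau_r$. The
existence of $w_a$ forces equality for $r=d$. So the $d$ largest slopes are at least
$1-1/d$ and the others are at most $1/c$. Hence $w_a$ spans the top exterior power of the
part with the $d$ largest slopes, and it satisfies the Pl\"ucker relations.

Finally, $w_a = \Psi_a^{[-m,0)}\phi^{-m}(w_a)$ for all $m \geq 0$. By (a), there is an
integer $b \geq 0$ such that all $p^b\Psi_a^{[-m,0)}$ have entries in $W(\gotho_F)$. If the
first $i+b$ Teichm\"uller coefficients of $w_a$ have $u$-adic valuation at least $-\beta$,
with $\beta \geq 0$, then the first $i$ have valuation at least $-\beta p^{-m}$. Letting $m$
grow shows that $w_a$ has entries in $W(\gotho_F)$.
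\end{proof}

\begin{theorem} \label{T:sharp}
Suppose that the weights lie in $\{0,1\}$. For every $L$, there exists
$x \in \calF^{\wa}(L)$ with $\rho(x) \ll e^{-\kappa}$.
\end{theorem}
\begin{proof}
The group $J$ preserves the decomposition of $D$ into $D^\circ$ and the parts of slopes $0$
and $1$. A direct sum of lattices is admissible if and only if each summand is. So we may
assume that $D = D^\circ$. Choose a Dieudonn\'e-Manin basis of $D$. In this basis all
endomorphisms, and hence all subisocrystals, are defined over a finite unramified
extension $K_1$ of $\Qp$.

If the Pl\"ucker coordinates of $x$ are linearly independent over $K_1$, then $x$ meets each
subisocrystal $D'$ of rank $r$ in dimension $\max\{0,r-c\} \leq t_N(D')$, so $x$ is weakly
admissible. Such points exist over $K_0$. Since $\rho < 1$, we may assume that $\kappa > 0$
and that $e$ is large. Set notation as in Lemma~\ref{L:family}.

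\medskip
\emph{Step 1: an inadmissible point.}
Fix $\epsilon \in (0,1)$ such that some coordinate of $w_0 \bmod p$ has $u$-adic valuation
less than $1/\epsilon$. Choose $m \geq 1$ with $\epsilon/p < p^m/e \leq \epsilon$. For a
uniformizer $\pi$ of $L$, embed $F$ in $\CC_p^\flat$ by $u \mapsto (\pi^\flat)^{p^m}$. Then
$\|\theta(w_a)\| > p^{-1}$, and $\theta(\phi^i(u)) \in L$ for $i \geq -m$.

Let $\iota \in \GL_n(K_0)$ identify $(K_0^n, A_0\phi)$ with $D$, and put
\[
Q_a = \lim_{i \to \infty} \iota A_0^i\Gamma_a^{[0,i)} \in \GL_n(\calO).
\]
The successive differences have norm $\ll p^{id}|u|^{p^i}$, and likewise for the inverses.
So $\|\theta(Q_a)^{\pm 1}\| \ll 1$. The matrix $Q_a$ carries $\Gamma_a^{-1}\phi$ to the
Frobenius of $D$. Hence $\omega = (\wedge^dQ_a)w_a \in \wedge^dD \otimes B$ satisfies
$\phi(\omega) = p^{d-1}\omega$ and $\|\theta(\omega)\| \gg 1$.

Let $z \in \calF(\CC_p)$ have Pl\"ucker vector $\theta(\omega)$. Over $\BdR^+$, we can write
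$\omega$ as a wedge of $d$ vectors which reduce to a basis of $z$. So
$t^{-d}\omega \in \wedge^d\Xi_z$. Thus $t^{1-d}\omega$ is a nonzero section of
$\wedge^d\calE(\Xi_z)$ which vanishes at $\xi=0$, and $z$ is not admissible.

\medskip
\emph{Step 2: a rigid analytic point in general position.}
Put $R_a = \theta(Q_a\Gamma_a^{[-m,0)}) \in \GL_n(L)$, so that
\begin{equation} \label{eq:R}
\|\wedge^rR_a\| \ll p^{m\tau_r}, \qquad
\theta(\omega) = p^{m(d-1)}(\wedge^dR_a)\,\theta(\phi^{-m}(w_a)).
\end{equation}
Since $\|\theta(w_0)\| > p^{-1}$, there is a standard basis vector $y$ of $\wedge^dW^n$ with
$\|\theta(\Psi_0^{[-m,0)})y\| > p^{-1}$. Let $x \in \calF(L)$ have Pl\"ucker vector
$y_a = p^{m(d-1)}(\wedge^dR_a)y$; note that $\|y_a\| \ll 1$. We claim that for a suitable
$a$, depending on $L$,
\begin{equation} \label{eq:generic}
|\ell(y_a)| \gg 1 \quad
\text{for every linear form $\ell$ on $\wedge^dK_1^n$ with $\|\ell\| = 1$}.
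\end{equation}

In the formula for $y_a$, replace each $\phi^i(a)$, for $i \geq -m$, by a matrix $T_i$ of
indeterminates. Then $\ell(y_a)$ becomes a series $f_\ell$ over $L$ with coefficients tending
to $0$. It has degree at most $1$ in each indeterminate, because minors do. On setting
$T_i = 0$ for $i \neq 0$, it becomes $\ell'(\wedge^d(1 + \alpha T_0)\,y')$, where
\[
\alpha = p^N\pi^{p^m}, \qquad \ell' = \ell \circ \wedge^d\theta(Q_0A), \qquad
y' = \theta\big((\wedge^dA^{-1})\Psi_0^{[-m,0)}\big)y.
\]
All three have norm $\gg 1$. Distinct $d \times d$ minors of $T_0$ have no monomial in common,
so the part of degree $d$ has Gauss norm $|\alpha|^d\|\ell'\|\|y'\|$. Hence the Gauss norm of
$f_\ell$ is at least a constant $\delta>0$.

After scaling to norm $1$, the series $f_\ell$ reduces to a nonzero polynomial over $k$ with
squarefree monomials. Substitute for each entry of $T_i$ the $p^i$-th power of the
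corresponding entry of $a \bmod p$. By uniqueness of expansions in base $p$, the result is a
nonzero polynomial in the $p^m$-th roots of these entries. Since $k$ is infinite and perfect,
for any finite set of forms $\ell$ we can choose $a$ with $|\ell(y_a)| \geq \delta$ for all of
them. The forms of norm $1$ over $K_1$ make up a compact set, and $\|y_a\| \ll 1$. So a
sufficiently dense finite set gives \eqref{eq:generic}. Fix such an $a$. In particular, $x$ is
weakly admissible.

\medskip
\emph{Step 3: the distance from $x$ to $z$.}
Write $R_a = k_1\diag(\alpha_i)k_2$ with $k_1,k_2 \in \GL_n(\gotho_L)$ and
$|\alpha_1| \geq \cdots \geq |\alpha_n|$. By \eqref{eq:R} and \eqref{eq:generic}, both $x$ and
$z$ have a Pl\"ucker vector of norm $\gg p^{m\tau_d}$ which is the image under $\wedge^dR_a$ of
a vector of norm at most $1$. In the basis given by $k_1$, every coordinate of such an image
except the first has norm at most
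\[
|\alpha_1 \cdots \alpha_{d-1}\alpha_{d+1}|
= \frac{\|\wedge^{d-1}R_a\|\,\|\wedge^{d+1}R_a\|}{\|\wedge^dR_a\|}
\ll p^{m(\tau_{d-1}+\tau_{d+1}-\tau_d)} = p^{m(\tau_d-\kappa)}.
\]
Hence $\dist(x,z) \ll p^{-m\kappa} \ll e^{-\kappa}$.

\medskip
\emph{Step 4: translates.}
Given $j \in J$, write $j = k_1\diag(\alpha_i)k_2$, now with $k_1,k_2 \in \GL_n(\gotho_{K_1})$
and again with $|\alpha_1| \geq \cdots \geq |\alpha_n|$. By \eqref{eq:generic}, the first
coordinate of a Pl\"ucker vector of $k_2x$ of norm $1$ is $\gg 1$. For $e$ large, Step 3 gives
the same for $k_2z$. So these two subspaces are the graphs of matrices $Z_x$ and $Z_z$ over the
first $d$ coordinates, with $\|Z_x - Z_z\| \ll e^{-\kappa}$. The diagonal matrix multiplies the
entries of $Z_x$ and $Z_z$ by ratios $\alpha_i/\alpha_{i'}$ with $i > d \geq i'$, which have
norm at most $1$. The distance between two graphs is at most the norm of the difference of the
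matrices. So $\dist(jx,jz) \ll e^{-\kappa}$, uniformly in $j$. Since $jz$ is not admissible,
$\rho(x) \ll e^{-\kappa}$.
\end{proof}

For large weights, an explicit series suffices.

\begin{theorem} \label{T:sharp2}
Suppose that $D$ is simple of rank $n \geq 2$ and slope $\nu$, and that $h_2 \geq \nu+n$. For
every $e$ prime to $p$, there exists $x \in \calF^{\wa}(K_0(p^{1/e}))$ with
$\rho(x) \ll e^{1-n}$.
\end{theorem}

The hypotheses hold, for example, if $H = \{0,h,\dots,h\}$ with $h \geq n^2$ prime to $n$, and
$D$ is simple of slope $h(n-1)/n$.

\begin{proof}
All points of $\calF$ are weakly admissible, so we may assume that $e$ is large. Put
$\pi = p^{1/e}$ and $L = K_0(\pi)$, and choose $m$ with $e \leq p^m < pe$. The operator
$\psi = p^{1-h_2}\phi$ on $D$ has slope at most $1-n$, so $\|\psi^i\| \ll p^{(n-1)i}$ for
$i \leq 0$. Let $y$ be $[\zeta]$ times the first basis vector, for some $\zeta \in k^\times$,
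and put
\[
\omega = \sum_{i \in \ZZ} \psi^i(y)\,[\pi^\flat]^{p^{m+i}} \in D \otimes B.
\]
Then $\phi(\omega) = p^{h_2-1}\omega$. The $i$-th term depends on $\zeta$ through the factor
$[\zeta]^{p^i}$. So we can choose $\zeta$ such that the finitely many largest terms of
$\theta(\omega)$ do not cancel. The term $i=0$ then shows that $\|\theta(\omega)\| \gg 1$.

Put $h = h_2-h_1 > 0$. We work in $\BdR^+/\xi^h$, with the norm whose unit ball is $\bA/\xi^h$.
Take $p^\flat = (\pi^\flat)^e$ and $\xi = p - [p^\flat]$, and put
$\beta = e^{-1}\log(1-\xi/p)$. Then $\beta^h = 0$ and $\|\beta\| \ll 1$. We have
$[\pi^\flat] = \pi\exp(\beta)$, since the two sides agree modulo $\xi$ and have the same $e$-th
power. In particular $\|\pi^a\| \ll p^{-a/e}$ for $a \geq 0$, and $\|\omega\| \ll 1$.

The terms of $\omega$ with $i<-m$ have norm $\ll p^{-m(n-1)}$. For $i \geq -m$, write
\[
[\pi^\flat]^{p^{m+i}} = \pi^{p^{m+i}}\sum_{a<h} \frac{p^{a(m+i)}\beta^a}{a!}.
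\]
The summands with $a \geq n-1$ contribute to $\omega$ a term of norm
\[
\ll \|\psi^i(y)\pi^{p^{m+i}}\|\,p^{-(m+i)(n-1)} \ll p^{-m(n-1)}.
\]
So there are $\omega_0,\dots,\omega_{n-2} \in D_L$ such that $\omega' = \sum_a \omega_a\beta^a$
satisfies $\|\omega - \omega'\| \ll e^{1-n}$. Choose $x \in \calF(L)$ so that the hyperplane
$\Fil_x^{h_2}$ contains these $n-1$ vectors.

Some coordinate of $\omega'$ has norm $\ll 1$ and has image of norm $\gg 1$ under $\theta$.
Since $\xi$ is nilpotent, this coordinate has an inverse of norm $\ll 1$. So there is a matrix
$g \in 1 + p^NM_n(\bA)$, with $p^{-N} \ll e^{1-n}$, such that
$g\omega' \equiv \omega \pmod{\xi^h}$. Then $t^{-h_2}\omega \in g\Xi_x$. Hence
$t^{1-h_2}\omega$ is a nonzero section of $\calE(g\Xi_x)$ vanishing at $\xi=0$, and $g\Xi_x$ is
not admissible. As $D$ is simple, $J$ is compact modulo $\Qp^\times$, so conjugation by $J$
changes $N$ by a bounded amount. This proves the claim.
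\end{proof}

\section{Further remarks}

\begin{remark}
Suppose that $D$ is simple, the weights lie in $\{0,1\}$, and $\kappa > 0$. Then $J$ changes
distances by bounded factors only. So the distance from $\calF(L)$ to the complement of the
admissible locus has exact order $[L:K_0]^{-\kappa}$. This is a Liouville inequality for
inadmissible points, with the best uniform exponent. For slope $2/5$, the exponent is $1/6$.
\end{remark}

\begin{remark}
For weights in $\{0,1\}$ and $\kappa>0$, Theorem~\ref{T:sharp} implies that no compact subset of
the admissible locus meets all $J$-orbits of weakly admissible rigid analytic points. For $D$
isoclinic, the failure of cocompactness is part of Mieda's theorem \cite{Mieda}. Our theorems
give its exact rate, for all $D$.
\end{remark}

\begin{remark}
For general weights, Theorems~\ref{T:main} and~\ref{T:sharp2} identify $n-1$ as the best
exponent which depends only on the rank. We have not determined the best exponent for each
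individual pair $(D,H)$ outside the cases treated above, and we do not claim that it always
equals $\kappa$. We have also not considered groups other than $\GL_n$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BO} P. Berthelot and A. Ogus, $F$-isocrystals and de Rham cohomology I,
\emph{Invent. Math.} \textbf{72} (1983).
\bibitem{Chen} M. Chen, Fargues-Rapoport conjecture for $p$-adic period domains in the
non-basic case, arXiv:2004.01425.
\bibitem{CFS} M. Chen, L. Fargues, and X. Shen, On the structure of some $p$-adic period
domains, \emph{Camb. J. Math.} \textbf{9} (2021).
\bibitem{CF} P. Colmez and J.-M. Fontaine, Construction des repr\'esentations $p$-adiques
semi-stables, \emph{Invent. Math.} \textbf{140} (2000).
\bibitem{dJ} A. J. de Jong, Homomorphisms of Barsotti-Tate groups and crystals in positive
characteristic, \emph{Invent. Math.} \textbf{134} (1998).
\bibitem{DGS} B. Dwork, G. Gerotto, and F. Sullivan, \emph{An introduction to $G$-functions},
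Ann. of Math. Studies 133, 1994.
\bibitem{DR} B. Dwork and P. Robba, Effective $p$-adic bounds for solutions of homogeneous
linear differential equations, \emph{Trans. Amer. Math. Soc.} \textbf{259} (1980).
\bibitem{Faltings} G. Faltings, Coverings of $p$-adic period domains,
\emph{J. reine angew. Math.} \textbf{643} (2010).
\bibitem{Fargues} L. Fargues, Th\'eorie de la r\'eduction pour les groupes $p$-divisibles,
preprint, 2019.
\bibitem{FF} L. Fargues and J.-M. Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie
de Hodge $p$-adique}, Ast\'erisque 406, 2018.
\bibitem{GL} I. Gleason and J. Louren\c{c}o, On the connectedness of $p$-adic period domains,
arXiv:2210.08625.
\bibitem{Greenberg} M. J. Greenberg, Rational points in Henselian discrete valuation rings,
\emph{Publ. Math. IH\'ES} \textbf{31} (1966).
\bibitem{Hartl} U. Hartl, On a conjecture of Rapoport and Zink,
\emph{Invent. Math.} \textbf{193} (2013).
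\bibitem{Katz} N. M. Katz, Slope filtration of $F$-crystals,
\emph{Ast\'erisque} \textbf{63} (1979).
\bibitem{Krev} K. S. Kedlaya, Slope filtrations revisited,
\emph{Doc. Math.} \textbf{10} (2005).
\bibitem{K} K. S. Kedlaya, Relative $p$-adic Hodge theory and Rapoport-Zink period domains,
Proc. ICM 2010, arXiv:1004.0742.
\bibitem{KL} K. S. Kedlaya and R. Liu, \emph{Relative $p$-adic Hodge theory: foundations},
Ast\'erisque 371, 2015.
\bibitem{Kisin} M. Kisin, Crystalline representations and $F$-crystals, in
\emph{Algebraic geometry and number theory}, Progr. Math. 253, 2006.
\bibitem{Langton} S. G. Langton, Valuative criteria for families of vector bundles on
algebraic varieties, \emph{Ann. of Math.} \textbf{101} (1975).
\bibitem{LWE} B. Levin and C. Wang-Erickson, A Harder-Narasimhan theory for Kisin modules,
\emph{Algebr. Geom.} \textbf{7} (2020).
\bibitem{Mieda} Y. Mieda, On Siegel domains in $p$-adic period spaces, arXiv:2611.40359.
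\bibitem{Oort} F. Oort, Newton polygons and formal groups: conjectures by Manin and
Grothendieck, \emph{Ann. of Math.} \textbf{152} (2000).
\bibitem{RZ} M. Rapoport and T. Zink, \emph{Period spaces for $p$-divisible groups},
Ann. of Math. Studies 141, 1996.
\bibitem{RZ2} M. Rapoport and T. Zink, A finiteness theorem in the Bruhat-Tits building: an
application of Landvogt's embedding theorem, \emph{Indag. Math.} \textbf{10} (1999).
\bibitem{SW} P. Scholze and J. Weinstein, \emph{Berkeley lectures on $p$-adic geometry},
Ann. of Math. Studies 207, 2020.
\bibitem{Shram} V. Shram, Cocompactness in $p$-adic period domains, arXiv:2611.40733.
\end{thebibliography}

\end{document}
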